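\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of an $\ell^s$-boundedness theorem]{A short proof of the $\ell^s$-boundedness of a family of integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


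\begin{abstract}
We give a short proof of the theorem of Gallarati, Lorist and Veraar on the $\ell^s$-boundedness of integral operators with operator-valued kernels. H\"older's inequality takes the place of the factorization theorem, the self-improvement of Muckenhoupt weights and the complex interpolation used in the earlier proofs. The argument also gives more: the kernel has to be $\ell^s$-bounded only for the exponent $s$ in the conclusion, instead of for all exponents.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Weis \cite{We}, maximal $L^p$-regularity of the equation $u'=Au+f$ on a UMD space $X$ is governed by the $\Rr$-boundedness of a family of resolvents of $A$. For operators $A(t)$ which are merely measurable in time, Gallarati and Veraar \cite{GV} showed that an important part is played by the $\Rr$-boundedness on $L^p(\R;X)$ of the operators
\begin{equation}\label{eq:Ikintro}
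I_kf(t)=\int_{\R}k(t-\tau)T(t,\tau)f(\tau)\dd\tau,\qquad k\in\K.
\end{equation}
Here $T$ is the evolution family of the problem, and $\K$ consists of the kernels for which convolution with $|k|$ is dominated by the Hardy--Littlewood maximal operator $M$.

The case $X=L^q(\Omega)$ was treated by Gallarati, Lorist and Veraar. Their main theorem \cite[Theorem 3.10]{GLV} says that if the range $\T$ of $T$ is $\ell^\sigma$-bounded for all $\sigma\in(1,\infty)$, then the operators $I_k$ form an $\ell^s$-bounded family on $L^p(v;L^q(\Omega))$ for all $p,s\in(1,\infty)$ and all $A_p$-weights $v$. In this paper we give a simpler proof, which uses the hypothesis for $\sigma=s$ only. The full statement is Theorem \ref{thm:main}. For $s=2$ and $v=1$ it reads as follows.

\begin{theorem}\label{thm:intro}
Let $p,q\in(1,\infty)$ and let $\Omega$ be a $\sigma$-finite measure space. Let $T:\R\times\R\to\calL(L^q(\Omega))$ be such that $(t,\tau)\mapsto T(t,\tau)\phi$ is measurable for every $\phi\in L^q(\Omega)$. If the range of $T$ is $\Rr$-bounded, then $\{I_k:k\in\K\}$ is $\Rr$-bounded on $L^p(\R;L^q(\Omega))$.
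\end{theorem}

The simplest earlier proof that we know of is due to Lorist \cite{Lo}. It streamlines the scheme of \cite{GLV} and extends it to UMD Banach function spaces, which we do not consider here. Both proofs start from Jensen's inequality for the measure $|k_n(x-y)|\dd y$. Together with a factorization theorem of Rubio de Francia, this reduces the problem for $f_1,\ldots,f_N$ to an estimate for $\sum_n|k_n|*|f_n|^s$ in $L^{p/s}(v;L^{q/s}(\Omega))$. That estimate requires $v\in A_{p/s}$, which the self-improvement of the $A_p$-condition provides for $s$ close to $1$. Large $s$ are then reached by duality, and the remaining ones by complex interpolation.

Our observation is that the outer exponent $p$ need not change. Put
\[
F(y)=\Big\|\Big(\sum_n|f_n(y)|^s\Big)^{1/s}\Big\|_{L^q(\Omega)}
\qquad\text{and}\qquad h_n=|f_n|^sF^{1-s}.
\]
For $s\le q$, working with the measure $|k_n(x-y)|F(y)\dd y$ leads to the pointwise bound
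\begin{equation}\label{eq:idea}
\Big\|\Big(\sum_n|I_{k_n}f_n(x)|^s\Big)^{1/s}\Big\|_{L^q(\Omega)}
\le \Rr^s(\T)\,\Big\|\sum_n|k_n|*h_n(x)\Big\|_{L^{q/s}(\Omega)}^{1/s}\,MF(x)^{1/s'}.
\end{equation}
Since $\|\sum_nh_n(y)\|_{L^{q/s}(\Omega)}=F(y)$, the right-hand side is controlled in $L^p(v)$, for every $p\in(1,\infty)$ and $v\in A_p$, by the weighted Fefferman--Stein inequality in its dual form. The case $s\ge q$ is symmetric, so no exponents are left to interpolate. No factorization theorem is needed either: for simple functions \eqref{eq:idea} comes directly from the definition of $\ell^s$-boundedness.

The reduction to an $\ell^1$-estimate for convolutions and the passage from $s$ to $s'$ are taken from \cite{GLV}. The splitting $|f_n|=h_n^{1/s}F^{1/s'}$ is of the kind familiar from Calder\'on's products of lattices \cite{Ca}. What is new, to our knowledge, is its use in \eqref{eq:idea} and the resulting theorem for a single exponent. The new argument is the proof of Proposition \ref{prop:form}. The material which precedes it is classical and is needed in the earlier proofs as well. We include its short proofs, so that the only result from harmonic analysis we quote is Muckenhoupt's theorem for the scalar maximal operator.

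Throughout, $(\Omega,\Sigma,\mu)$ is a $\sigma$-finite measure space and $\calL(X)$ is the space of bounded linear operators on $X$. The conjugate exponent of $p\in[1,\infty]$ is $p'$, and $t^0=1$ for $t\ge0$. Measurability of vector-valued functions means strong measurability, and simple functions on $\R^d$ have bounded support. A constant $C_{p,d,\ldots}$ depends only on its subscripts and may change from line to line.

\section{Weights and extrapolation}

\subsection{Preliminaries on weights}

For a cube $Q\subseteq\R^d$ with sides parallel to the axes write $\langle u\rangle_Q=|Q|^{-1}\int_Qu$, and let $Mu(x)=\sup_{Q\ni x}\langle|u|\rangle_Q$. Let $p\in(1,\infty)$. A locally integrable, a.e.\ positive function $v$ belongs to $A_p$ if
\[
[v]_{A_p}=\sup_Q\,\langle v\rangle_Q\,\langle v^{1-p'}\rangle_Q^{p-1}<\infty .
\]
The dual weight $v'=v^{1-p'}$ then satisfies $[v']_{A_{p'}}=[v]_{A_p}^{p'-1}$. We write $L^p(v)$ for $L^p(\R^d,v\dd x)$. Its dual under the unweighted pairing is $L^{p'}(v')$.

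We use Muckenhoupt's theorem \cite{Mu} with the bound of Buckley \cite{Bu}. The second inequality below is the first one applied to $v'$.

\begin{proposition}\label{prop:M}
For $p\in(1,\infty)$ and $v\in A_p$,
\[
\|M\|_{L^p(v)\to L^p(v)}\le C_{p,d}[v]_{A_p}^{\frac1{p-1}},\qquad
\|M\|_{L^{p'}(v')\to L^{p'}(v')}\le C_{p,d}[v]_{A_p}.
\]
\end{proposition}

\subsection{Extrapolation}

The next lemma is due to Rubio de Francia \cite{Ru}. The proof is that of Cruz-Uribe, Martell and P\'erez \cite[Theorem 3.9]{CMP}.

\begin{lemma}\label{lem:extra}
Let $p,r\in(1,\infty)$ and let $F,H:\R^d\to[0,\infty]$ be measurable. Suppose that $\|H\|_{L^r(w)}\le\alpha([w]_{A_r})\|F\|_{L^r(w)}$ for all $w\in A_r$, where $\alpha$ is positive and increasing. Then for all $v\in A_p$,
\[
\|H\|_{L^p(v)}\le4\alpha\Big(C_{p,r,d}[v]_{A_p}^{1+\frac{r-1}{p-1}}\Big)\|F\|_{L^p(v)}.
\]
\end{lemma}

\begin{proof}
We may assume $\|F\|_{L^p(v)}=1$. Let $G\ge0$ with $\|G\|_{L^{p'}(v')}=1$. Denote by $A$ and $B$ the norms of $M$ on $L^p(v)$ and $L^{p'}(v')$, and put
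\[
U=\sum_{m\ge0}\frac{M^mF}{(2A)^m},\qquad V=\sum_{m\ge0}\frac{M^mG}{(2B)^m},\qquad w=U^{1-r}V.
\]
Then $F\le U$, $G\le V$ and $\int UV\le4$. Moreover $MU\le2AU$ and $MV\le2BV$, so on each cube $Q$ we have $U\ge\langle U\rangle_Q/2A>0$ and $V\ge\langle V\rangle_Q/2B>0$. Inserting these bounds in $w=U^{1-r}V$ and $w^{1-r'}=UV^{1-r'}$ gives $[w]_{A_r}\le(2A)^{r-1}2B$. By H\"older's inequality and $\|F\|_{L^r(w)}^r\le\int UV$,
\[
\int HG\le\int\frac HU\,UV\le\|H\|_{L^r(w)}\Big(\int UV\Big)^{1/r'}\le\alpha([w]_{A_r})\int UV\le4\alpha([w]_{A_r}).
\]
Now use Proposition \ref{prop:M} and take the supremum over $G$.
\end{proof}

\section{Main result}

\subsection{$\ell^s$-boundedness}

\begin{definition}\label{def:ells}
Let $X$ be a Banach lattice and $s\in[1,\infty]$. A family $\T\subseteq\calL(X)$ is \emph{$\ell^s$-bounded} if there is a constant $R$ such that
\[
\Big\|\Big(\sum_m|T_m\phi_m|^s\Big)^{1/s}\Big\|_X\le R\,\Big\|\Big(\sum_m|\phi_m|^s\Big)^{1/s}\Big\|_X
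\]
for all finite sequences $(T_m)$ in $\T$ and $(\phi_m)$ in $X$, with maxima if $s=\infty$. The smallest such $R$ is denoted by $\Rr^s(\T)$.
\end{definition}

For $X=L^q(\Omega)$ with $q\in(1,\infty)$ we write $\|(\phi_m)\|_{L^q(\ell^s)}$ for the norm on the right. To an $\ell^s$-bounded family $\T$ on $L^q(\Omega)$ we associate the function
\begin{equation}\label{eq:b}
b(\phi,\psi)=\sup_{T\in\T}\Big|\int_\Omega(T\phi)\psi\dd\mu\Big|,\qquad\phi\in L^q(\Omega),\ \psi\in L^{q'}(\Omega).
\end{equation}
It has the following two properties, with $R=\Rr^s(\T)$:
\begin{align}
b(\lambda\phi,\nu\psi)&=\lambda\nu\,b(\phi,\psi)&&\text{for }\lambda,\nu\ge0,\label{eq:hom}\\
\sum_mb(\phi_m,\psi_m)&\le R\,\|(\phi_m)\|_{L^q(\ell^s)}\|(\psi_m)\|_{L^{q'}(\ell^{s'})}&&\text{for finite sequences.}\label{eq:bil}
\end{align}
To see \eqref{eq:bil}, estimate $\sum_m|\int(T_m\phi_m)\psi_m\dd\mu|$ by H\"older's inequality and Definition \ref{def:ells}, and take the supremum over each $T_m$ separately.

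\subsection{Convolution operators}

Let $\K$ be the set of all $k\in L^1(\R^d)$ such that $|k|*u\le Mu$ a.e.\ for every simple $u\ge0$. By monotone convergence this inequality extends to all measurable $u\ge0$. Since $M$ commutes with the reflection $x\mapsto-x$, the kernel $\tilde k(x)=k(-x)$ belongs to $\K$ whenever $k$ does.

The following estimate is a dual form of the weighted Fefferman--Stein inequality \cite{FS,AJ}. See \cite[Theorem 4.7]{NVW} and \cite[Proposition 3.6]{GLV} for formulations in terms of $\K$. Convolutions act on the variable in $\R^d$.

\begin{lemma}\label{lem:conv}
Let $p\in(1,\infty)$, $r\in[1,\infty)$ and $v\in A_p$. For all $k_1,\ldots,k_N\in\K$ and all measurable $h_1,\ldots,h_N:\R^d\times\Omega\to[0,\infty)$,
\[
\Big\|\sum_{n}|k_n|*h_n\Big\|_{L^p(v;L^r(\Omega))}\le C_{p,r,d}[v]_{A_p}^{1+\frac{r-1}{p-1}}\Big\|\sum_{n}h_n\Big\|_{L^p(v;L^r(\Omega))}.
\]
\end{lemma}

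\begin{proof}
Write $H=\sum_n|k_n|*h_n$ and $h=\sum_nh_n$. For $\omega\in\Omega$ and measurable $u\ge0$ on $\R^d$,
\[
\int_{\R^d}H(\cdot,\omega)\,u=\sum_n\int_{\R^d}h_n(\cdot,\omega)\,(|\tilde k_n|*u)\le\int_{\R^d}h(\cdot,\omega)\,Mu.
\]
If $r=1$, integrate over $\Omega$, take the supremum over $\|u\|_{L^{p'}(v')}\le1$ and use Proposition \ref{prop:M}. If $r>1$, the supremum over $\|u\|_{L^{r'}(w^{1-r'})}\le1$ gives
\[
\|H(\cdot,\omega)\|_{L^r(w)}\le C_{r,d}[w]_{A_r}\|h(\cdot,\omega)\|_{L^r(w)},\qquad w\in A_r.
\]
Integrating the $r$-th powers over $\Omega$, we see that Lemma \ref{lem:extra} applies to the functions $x\mapsto\|h(x,\cdot)\|_{L^r(\Omega)}$ and $x\mapsto\|H(x,\cdot)\|_{L^r(\Omega)}$.
\end{proof}

\subsection{Integral operators with operator-valued kernel}

\begin{definition}\label{def:I}
Let $X=L^q(\Omega)$ and let $T_j:\R^d\times\R^d\to\calL(X)$, $j\in\J$, be functions such that $(x,y)\mapsto T_j(x,y)\phi$ is measurable for all $\phi\in X$. Assume that $\T=\{T_j(x,y):x,y\in\R^d,\ j\in\J\}$ is uniformly bounded. We write $\I_T$ for the family of the operators
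\[
I_{k,T_j}f(x)=\int_{\R^d}k(x-y)T_j(x,y)f(y)\dd y,\qquad k\in\K,\ j\in\J.
\]
\end{definition}

The integral of the norm of the integrand is at most $\sup_{T\in\T}\|T\|\,M(\|f\|_X)(x)$ for a.e.\ $x$. Hence each $I_{k,T_j}$ is well defined and bounded on $L^p(v;X)$ for $p\in(1,\infty)$ and $v\in A_p$.

\begin{theorem}\label{thm:main}
Let $p,q\in(1,\infty)$ and $s\in[1,\infty]$. In the setting of Definition \ref{def:I}, assume that $\T$ is $\ell^s$-bounded on $L^q(\Omega)$. Then for every $v\in A_p$ the family $\I_T$ is $\ell^s$-bounded on $L^p(v;L^q(\Omega))$, and
\[
\Rr^s(\I_T)\le C_{p,q,s,d}\,[v]_{A_p}^{\beta}\,\Rr^s(\T),
\]
where $\beta>0$ depends only on $p$, $q$ and $s$.
\end{theorem}

The bound increases with $[v]_{A_p}$, that is, it is $A_p$-consistent in the terminology of \cite{GLV}. Thus Theorem \ref{thm:main} contains \cite[Theorem 3.10]{GLV}.

\begin{remark}
The assumption on $\T$ cannot be weakened in general. If the kernels $T_j$ are constant, then $I_{k,T_j}(u\otimes\phi)=(k*u)\otimes T_j\phi$, so the $\ell^s$-boundedness of $\I_T$ implies that of $\T$.
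\end{remark}

We prove the theorem in a form which is symmetric under duality. Write $Y=L^q(\Omega;\ell^s_N)$ and $Y^*=L^{q'}(\Omega;\ell^{s'}_N)$.

\begin{proposition}\label{prop:form}
Let $p,q\in(1,\infty)$, $s\in[1,\infty]$ and $v\in A_p$. Suppose that $b:L^q(\Omega)\times L^{q'}(\Omega)\to[0,\infty)$ satisfies \eqref{eq:hom} and \eqref{eq:bil}. Then for all $k_1,\ldots,k_N\in\K$ and all simple functions $f=(f_n)_{n=1}^N:\R^d\to Y$ and $g=(g_n)_{n=1}^N:\R^d\to Y^*$,
\[
\sum_{n}\iint|k_n(x-y)|\,b(f_n(y),g_n(x))\dd y\dd x
\le C_{p,q,s,d}[v]_{A_p}^\beta R\,\|f\|_{L^p(v;Y)}\|g\|_{L^{p'}(v';Y^*)},
\]
where $\beta>0$ depends only on $p$, $q$ and $s$.
\end{proposition}

\begin{proof}
Replace $(p,q,s,v,f,g,k_n)$ by $(p',q',s',v',g,f,\tilde k_n)$ and interchange the two arguments of $b$. This preserves the hypotheses, the left-hand side and the product of the norms, and $[v']_{A_{p'}}$ is a power of $[v]_{A_p}$. Since $s\ge q$ if and only if $s'\le q'$, we may therefore assume that $s\le q$. Put $r=q/s\in[1,\infty)$.

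Write $f=\sum_i\lambda_i\one_{E_i}\phi_i$, with finitely many disjoint sets $E_i$, numbers $\lambda_i>0$ and unit vectors $\phi_i=(\phi_{n,i})_{n=1}^N\in Y$. Define
\[
F=\sum_i\lambda_i\one_{E_i},\qquad h_n=\sum_i\lambda_i\one_{E_i}|\phi_{n,i}|^s,\qquad H=\sum_n|k_n|*h_n.
\]
Since $\|\sum_n|\phi_{n,i}|^s\|_{L^r(\Omega)}=\|\phi_i\|_Y^s=1$, we have
\begin{equation}\label{eq:norm}
\Big\|\sum_nh_n(y)\Big\|_{L^r(\Omega)}=F(y)=\|f(y)\|_Y,\qquad y\in\R^d.
\end{equation}
Fix $x\in\R^d$ such that $|k_n|*F(x)\le MF(x)$ for all $n$, as is the case for almost every $x$. The numbers $a_{n,i}=\lambda_i\,(|k_n|*\one_{E_i})(x)\ge0$ satisfy
\[
\sum_{n,i}a_{n,i}|\phi_{n,i}|^s=H(x)\qquad\text{and}\qquad\sum_ia_{n,i}\le MF(x)\quad\text{for each }n.
\]
By \eqref{eq:hom}, and by \eqref{eq:bil} with the pairs $(n,i)$ as indices,
\begin{align*}
\sum_n\int|k_n(x-y)|\,b(f_n(y),g_n(x))\dd y
&=\sum_{n,i}b\big(a_{n,i}^{1/s}\phi_{n,i},\,a_{n,i}^{1/s'}g_n(x)\big)\\
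&\le R\,\big\|\big(a_{n,i}^{1/s}\phi_{n,i}\big)\big\|_{L^q(\ell^s)}\big\|\big(a_{n,i}^{1/s'}g_n(x)\big)\big\|_{L^{q'}(\ell^{s'})}\\
&\le R\,\|H(x)\|_{L^r(\Omega)}^{1/s}\,MF(x)^{1/s'}\,\|g(x)\|_{Y^*}.
\end{align*}
By H\"older's inequality, the integral of this expression over $x$ is at most
\[
R\,\|H\|_{L^p(v;L^r(\Omega))}^{1/s}\,\|MF\|_{L^p(v)}^{1/s'}\,\|g\|_{L^{p'}(v';Y^*)}.
\]
Lemma \ref{lem:conv}, Proposition \ref{prop:M} and \eqref{eq:norm} give
\begin{align*}
\|H\|_{L^p(v;L^r(\Omega))}&\le C_{p,r,d}[v]_{A_p}^{1+\frac{r-1}{p-1}}\|f\|_{L^p(v;Y)},\\
\|MF\|_{L^p(v)}&\le C_{p,d}[v]_{A_p}^{\frac1{p-1}}\|f\|_{L^p(v;Y)}.
\end{align*}
As $\frac1s+\frac1{s'}=1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I_n=I_{k_n,T_{j_n}}\in\I_T$ for $n=1,\ldots,N$, and let $b$ be given by \eqref{eq:b}. For simple $f:\R^d\to Y$ and $g:\R^d\to Y^*$,
\[
\Big|\sum_n\int_{\R^d}\int_\Omega I_nf_n(x)\,g_n(x)\dd\mu\dd x\Big|\le\sum_n\iint|k_n(x-y)|\,b(f_n(y),g_n(x))\dd y\dd x .
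\]
The simple functions in $L^{p'}(v';Y^*)$ are norming for $L^p(v;Y)$, see \cite[Section 1.3]{HNVW1}. So Proposition \ref{prop:form} yields
\[
\|(I_nf_n)_{n=1}^N\|_{L^p(v;Y)}\le C_{p,q,s,d}[v]_{A_p}^\beta\,\Rr^s(\T)\,\|(f_n)_{n=1}^N\|_{L^p(v;Y)}.
\]
By density this holds for all $f\in L^p(v;Y)$, which is the assertion.
\end{proof}

The constant in Theorem \ref{thm:main} does not depend on the measure $\mu$. We therefore also recover \cite[Corollary 3.14]{GLV}, in which the hypothesis is a weighted norm inequality.

\begin{corollary}\label{cor:weighted}
Let $\Omega\subseteq\R^e$ be open and $p,q,q_0,s\in(1,\infty)$. Let $T_j$ and $\T$ be as in Definition \ref{def:I}. Assume that there is an increasing function $\alpha$ such that
\[
\|T\phi\|_{L^{q_0}(\Omega,w)}\le\alpha([w]_{A_{q_0}})\|\phi\|_{L^{q_0}(\Omega,w)}
\]
for all $T\in\T$, all $A_{q_0}$-weights $w$ on $\R^e$ and all bounded, compactly supported $\phi$ on $\Omega$. Then for all $v\in A_p$ and $w\in A_q$ the family $\I_T$ is $\ell^s$-bounded on $L^p(v;L^q(\Omega,w))$, with a bound which is increasing in $[v]_{A_p}$ and in $[w]_{A_q}$.
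\end{corollary}

\begin{proof}
Take finitely many $S_m\in\T$ and bounded, compactly supported $\phi_m$, and extend all functions on $\Omega$ by zero to $\R^e$. By Lemma \ref{lem:extra} there is an increasing $\alpha_1$ such that
\[
\|S_m\phi_m\|_{L^s(w)}\le\alpha_1([w]_{A_s})\|\phi_m\|_{L^s(w)},\qquad w\in A_s.
\]
Sum the $s$-th powers and apply Lemma \ref{lem:extra} again, now to $(\sum_m|\phi_m|^s)^{1/s}$ and $(\sum_m|S_m\phi_m|^s)^{1/s}$. By density, $\T$ extends to an $\ell^s$-bounded family on $L^q(\Omega,w)$ for each $w\in A_q$, with a bound which is increasing in $[w]_{A_q}$.

The function $(x,y)\mapsto\int_\Omega(T_j(x,y)\phi)\psi$ is measurable for bounded, compactly supported $\phi$ and $\psi$. By density and Pettis' theorem, $(x,y)\mapsto T_j(x,y)\phi$ is then measurable in $L^q(\Omega,w)$ for every $\phi\in L^q(\Omega,w)$. Now apply Theorem \ref{thm:main} to $\Omega$ with the measure of density $w$.
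\end{proof}

It remains to pass to $\Rr$-boundedness. A family $\T\subseteq\calL(X)$ is \emph{$\Rr$-bounded} if there is a constant $C$ such that
\[
\mathbb{E}\Big\|\sum_m\varepsilon_mT_m\phi_m\Big\|_X^2\le C^2\,\mathbb{E}\Big\|\sum_m\varepsilon_m\phi_m\Big\|_X^2
\]
for all finite sequences $(T_m)$ in $\T$ and $(\phi_m)$ in $X$, where the $\varepsilon_m$ are independent uniform random signs. On $L^q(\Omega)$ and on $L^p(\R;L^q(\Omega))$ with $p,q\in(1,\infty)$, this is equivalent to $\ell^2$-boundedness by the Kahane--Khintchine inequalities, see \cite[Theorem 8.1.3]{HNVW2}.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Apply Theorem \ref{thm:main} with $d=1$, $v=1$ and $s=2$, and use this equivalence on both spaces.
\end{proof}

In the same way, Corollary \ref{cor:weighted} with $d=1$, $v=w=1$ and $s=2$ gives \cite[Theorem 1.1]{GLV}.

\begin{thebibliography}{99}

\bibitem{AJ} K.~F. Andersen and R.~T. John, \emph{Weighted inequalities for vector-valued maximal functions and singular integrals}, Studia Math. \textbf{69} (1980/81), 19--31.

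\bibitem{Bu} S.~M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993), 253--272.

\bibitem{Ca} A.-P. Calder\'on, \emph{Intermediate spaces and interpolation, the complex method}, Studia Math. \textbf{24} (1964), 113--190.

\bibitem{CMP} D.~Cruz-Uribe, J.~M. Martell and C.~P\'erez, \emph{Weights, extrapolation and the theory of Rubio de Francia}, Operator Theory: Advances and Applications, vol. 215, Birkh\"auser, 2011.

\bibitem{FS} C.~Fefferman and E.~M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{GLV} C.~Gallarati, E.~Lorist and M.~Veraar, \emph{On the $\ell^s$-boundedness of a family of integral operators}, Rev. Mat. Iberoam. \textbf{32} (2016), 1277--1294; arXiv:1410.6657.

\bibitem{GV} C.~Gallarati and M.~Veraar, \emph{Maximal regularity for non-autonomous equations with measurable dependence on time}, Potential Anal. \textbf{46} (2017), 527--567; arXiv:1410.6394.

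\bibitem{HNVW1} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces, Vol. I}, Springer, 2016.

\bibitem{HNVW2} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces, Vol. II}, Springer, 2017.

\bibitem{Lo} E.~Lorist, \emph{The $\ell^s$-boundedness of a family of integral operators on UMD Banach function spaces}, in: Positivity and Noncommutative Analysis, Birkh\"auser, 2019; arXiv:1810.12833.

\bibitem{Mu} B.~Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{NVW} J.~van Neerven, M.~Veraar and L.~Weis, \emph{On the $R$-boundedness of stochastic convolution operators}, Positivity \textbf{19} (2015), 355--384; arXiv:1404.3353.

\bibitem{Ru} J.~L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

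\bibitem{We} L.~Weis, \emph{Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity}, Math. Ann. \textbf{319} (2001), 735--758.

\end{thebibliography}

\end{document}
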